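\documentclass[a4paper,11pt]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{pb}{Problem}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}

\begin{document}
\title{\bf Spectral extrema of graphs with fixed size:\\ forbidding a vertex-critical graph of order up to $c\sqrt m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Brualdi--Hoffman--Tur\'an problem asks for the largest spectral radius $\lambda$ of an $F$-free graph with $m$ edges. Suppose that $F-v$ is $r$-colourable for some vertex $v$, and that $v$ has at most $k$ neighbours in one colour class (if $r=2$, that this class has at most $k$ vertices). Firstly, we prove that every $F$-free graph of large size $m$ satisfies
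\[
\lambda(\lambda-k+1)\leqslant\Big(1-\frac1r\Big)2m,
\]
and we characterize equality. The bound is attained for every complete multipartite graph $K_{1,k,t_2,\dots,t_r}$ with $t_i\geqslant k$, and it extends the theorems of Li, Liu and Zhang on colour-critical graphs and of Fang, Zhai and Zhang on the wheel $W_5$. It holds from the optimal order $m\geqslant C|F|^2$ when $F-v$ has bounded degree, or is bipartite with bounded degeneracy. Secondly, we show that in the same range the split graph $K_k\vee qK_1$ is extremal for large classes of forbidden graphs. For instance, if $m\geqslant Ck^2$, then every other graph with $\lambda\geqslant\frac{k-1+\sqrt{4m-k^2+1}}2$ contains $K_1\vee T$ for every tree $T$ of order $2k+1$. Li, Zhao and Zou proved this for the path when $m=\Omega(k^6)$. Finally, for almost-bipartite $F$ we bound the size threshold in terms of the classical Tur\'an problem, and we show that it is $\Theta(4^kt^2)$ for $K_{k+1,t}$ with $t\geqslant k^2$.

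\vskip 0.2cm
\noindent{\bf Keywords:} Spectral radius; Vertex-critical graph; Split graph; Degenerate graph; Extremal graph

\noindent{\bf AMS Subject Classification:} 05C50; 05C35
\end{abstract}

\section{\normalsize Introduction}

All graphs are finite and simple. We write $|G|$, $e(G)$ and $\lambda(G)$ for the order, the size and the adjacency spectral radius of $G$, and $G\vee H$ for the join of $G$ and $H$. Let $\cG(m,F)$ be the set of graphs with $m$ edges, no isolated vertex and no subgraph isomorphic to $F$.

Brualdi and Hoffman~\cite{BH} asked which graph of given size has the largest spectral radius, and Rowlinson~\cite{Row} gave the answer. Forbidding a subgraph leads to the following question.

\begin{pb}[Brualdi--Hoffman--Tur\'an problem]\label{pb1}
Determine the largest spectral radius of a graph in $\cG(m,F)$.
\end{pb}

For cliques the basic result is due to Nikiforov.

\begin{thm}[\cite{N02,N09}]\label{thm:N}
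If $r\geqslant2$ and $G\in\cG(m,K_{r+1})$, then $\lambda(G)^2\leqslant(1-\frac1r)2m$. Equality holds exactly for complete bipartite graphs when $r=2$, and for regular complete $r$-partite graphs when $r\geqslant3$.
\end{thm}

Li, Liu and Zhang~\cite{LLZ1} showed that this bound holds asymptotically whenever $\chi(F)=r+1$. In~\cite{LLZ2} they proved it exactly, for large $m$, when $r\geqslant3$ and $F$ is \emph{colour-critical}, that is, when deleting some edge lowers $\chi(F)$. Zhang and Zhai~\cite{ZZ} treated Simonovits' generalized colour-critical families.

When $\chi(F)\leqslant3$, a sparse graph often wins. Put
\[
g_k(m)=\frac{k-1+\sqrt{4m-k^2+1}}2 .
\]
This is the spectral radius of the split graph $K_k\vee qK_1$ of size $m=\binom k2+kq$. We say that $F$ \emph{obeys the $k$-split bound at $m$} if every $G\in\cG(m,F)$ satisfies $\lambda(G)\leqslant g_k(m)$, with equality only if $G\cong K_k\vee qK_1$. Answering a conjecture of Zhai, Lin and Shu~\cite{ZLS}, Li, Zhai and Shu~\cite{LZS} proved this for $C_{2k+1}$ and $C_{2k+2}$ when $m=\Omega(k^4)$. Our starting point is the following theorem of Li, Zhao and Zou, which also covers friendship graphs and cycles with a chord.

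\begin{thm}[\cite{LZZ}]\label{thm:LZZ}
For $k\geqslant3$, the fan $K_1\vee P_{2k+1}$ obeys the $k$-split bound at every $m\geqslant\frac94k^6+6k^5+46k^4+56k^3+196k^2$.
\end{thm}

A graph is \emph{almost bipartite} if it becomes bipartite after deleting at most one edge. Li, Liu and Zhang~\cite{LLZ2} described the extremal graphs for each fixed almost-bipartite $F$ and large $m$. In particular, for $t\geqslant k+1\geqslant 3$ the $k$-split bound holds for $K_{k+1,t}^+$, the graph obtained from $K_{k+1,t}$ by adding an edge to the class of size $k+1$. They observed that here $m$ must be superpolynomial in $k$. Fang, Zhai and Zhang~\cite{FZZ} proved the $k$-split bound for the wheel $W_{2k+1}=K_1\vee C_{2k}$ with fixed $k\geqslant3$ and large $m$. For $W_5=K_{1,2,2}$ they found the different sharp bound $\lambda(\lambda-1)\leqslant m$.

These results raise two questions. Is there a common inequality behind cliques, fans and wheels? And how large may $F$ be? A graph with $m$ edges may have only $O(\sqrt m)$ vertices, so the best range to hope for is $|F|\leqslant c\sqrt m$. This range is known for $K_{2,t}$~\cite{ZLS} and for books~\cite{LLZ0}, which belong to the case $k=1$. We answer both questions for the following class. Recall that a graph is \emph{$D$-degenerate} if its vertices can be ordered so that each has at most $D$ earlier neighbours.

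For $r\geqslant2$ and $k,D\geqslant1$, let $\cA(r,k,D)$ be the family of graphs $F$ with $|F|>k$ that have a vertex $v$ and a partition of $H=F-v$ into independent sets $U_1,\dots,U_r$ such that
\begin{itemize}
\item if $r=2$, then $|U_1|\leqslant k$ and $H$ is $D$-degenerate;
\item if $r\geqslant3$, then $v$ has at most $k$ neighbours in $U_1$ and $\Delta(H)\leqslant D$.
\end{itemize}
Call $F$ \emph{vertex-critical} if deleting some vertex lowers $\chi(F)$. Every vertex-critical graph with $\chi(F)=r+1$ lies in $\cA(r,k,D)$ for suitable $k$ and $D$.

Our first main result is the common inequality. The constant in it does not depend on $k$.

\begin{thm}\label{thm:main}
For all $r\geqslant2$ and $D\geqslant1$ there is a constant $C$ with the following property. Let $k\geqslant1$, $F\in\cA(r,k,D)$ and $m\geqslant C|F|^2$. If $G\in\cG(m,F)$, then
\begin{equation}\label{eq:main}
\lambda(G)\big(\lambda(G)-k+1\big)\leqslant\Big(1-\frac1r\Big)2m .
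\end{equation}
Equality holds if and only if $G$ is a join of $r$ graphs of the same order that are all $(k-1)$-regular, or $(r,k)=(2,1)$ and $G$ is complete bipartite.
\end{thm}

The case $k=1$, $r\geqslant3$ contains the colour-critical theorem of~\cite{LLZ2}, and the case $r=k=2$ contains the theorem of~\cite{FZZ} on $W_5$. The order $|F|^2$ cannot be lowered, since $K_{|F|-1}$ violates \eqref{eq:main} whenever $|F|>rk+1$. The inequality is sharp for every $r$ and $k$, by the following counterpart of the classical results of Simonovits~\cite{Sim} on complete multipartite graphs.

\begin{cor}\label{cor:multi}
Let $r\geqslant2$ and $k=t_1\leqslant t_2\leqslant\dots\leqslant t_r$. For large $m$, every graph in $\cG(m,K_{1,t_1,\dots,t_r})$ satisfies \eqref{eq:main}. Every join of $r$ triangle-free $(k-1)$-regular graphs of the same order is $K_{1,t_1,\dots,t_r}$-free and attains equality.
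\end{cor}

For $r=2$, the split graph misses equality in \eqref{eq:main} by exactly $\binom k2$. Our second main result shows that it is extremal for large classes of graphs.

\begin{thm}\label{thm:split}
For every $D\geqslant1$ there is a constant $C$ with the following property. Let $k\geqslant2$ and $F\in\cA(2,k,D)$. Then $F$ obeys the $k$-split bound at every $m\geqslant C|F|^2$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $F$ is almost bipartite;
\item[\rm(ii)] $F=K_1\vee H$, where $H$ is a tree of order $2k+1$;
\item[\rm(iii)] $F=K_1\vee H$, where $H$ has no isolated vertex and $\Delta(H)\leqslant\min\{D,k-1\}$.
\end{enumerate}
Moreover, a fixed $F\in\cA(2,k,D)$ obeys the $k$-split bound at every large $m$ if
\begin{enumerate}
\item[\rm(iv)] $V(F)$ splits into two sets, each inducing a forest whose components have at most $k$ vertices.
\end{enumerate}
\end{thm}

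Case (i) includes trees, cycles and theta graphs, case (ii) includes fans, and case (iii) includes friendship graphs and the wheels $W_{2k+1}$ with $k\geqslant3$. The order $|F|^2$ is again optimal, since $K_{|F|-1}$ violates the $k$-split bound whenever $|F|\geqslant k+3$. Some hypothesis such as (i)--(iv) is needed: $K_{1,k,k}$ violates the bound for infinitely many $m$ by Corollary~\ref{cor:multi}, although deleting any one of its edges gives a graph satisfying (iv). Taking $D=1$ extends Theorem~\ref{thm:LZZ} from the path to all trees.

\begin{cor}\label{cor:trees}
There is an absolute constant $C$ with the following property. Let $k\geqslant2$, and let $G$ have $m\geqslant Ck^2$ edges and no isolated vertex. If $\lambda(G)\geqslant g_k(m)$, then either $G\cong K_k\vee qK_1$, or $G$ contains every tree of order $2k+3$ and the graph $K_1\vee T$ for every tree $T$ of order $2k+1$.
\end{cor}

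Our last main result allows the degeneracy to grow. For almost-bipartite $F$, let $n_0(F)$ be the least integer $n_0\geqslant|F|$ such that every graph with $n\geqslant n_0$ vertices and more than $n^2/4$ edges contains $F$. It exists by~\cite{Sim}. Let $m_0(k,F)$ be the least positive integer from which on $F$ obeys the $k$-split bound.

\begin{thm}\label{thm:threshold}
Let $k\geqslant2$.
\begin{enumerate}
\item[\rm(i)] If $F\in\cA(2,k,D)$ is almost bipartite, then $m_0(k,F)\leqslant10^{13}D^2n_0(F)^2$.
\item[\rm(ii)] If $t\geqslant k^2$ and $F\in\{K_{k+1,t},K^+_{k+1,t}\}$, then $m_0(k,F)=\Theta(4^kt^2)$, with absolute implied constants.
\end{enumerate}
\end{thm}

Several ingredients come from earlier work. Passing to a subgraph without light edges, and then distinguishing cases by the largest Perron entry, follows Li, Liu and Zhang~\cite{LLZ1}; see also the dense cores of Fang, Lin and Zhai described in~\cite{FZZ}. Lemma~\ref{lem:peak} begins with a two-step eigenvalue identity of the kind used in~\cite{ZLS,LZS,LZZ}, and Lemma~\ref{lem:flat} refines the Cauchy--Schwarz step of~\cite{N02}. The new difficulty is that $k$ may have order $\sqrt m$, so that $k$ given vertices need not have any common neighbour. We overcome it by showing that a vertex can have more than $k-1$ neighbours on its own side only at the cost of many missing edges, and that this cost exceeds the gain.

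\vspace{2mm}
\noindent{\bf Organization.} Section~\ref{sec2} collects notation and tools, and reduces the problem to graphs that we call cores. Section~\ref{sec3} describes the structure of cores. The results above are proved in Section~\ref{sec4}, and the last section contains some remarks.

\section{\normalsize Preliminaries}\label{sec2}

\noindent{\bf Notation.} For $S\subseteq V(G)$, let $N_S(u)=N(u)\cap S$, and let $E(S)$ and $e(S)$ be the edge set and the size of $G[S]$. For a vector $y$, put $y(S)=\sum_{u\in S}y_u$. We write $a^+=\max\{a,0\}$. Throughout,
\[
d=k-1,\qquad \kappa=2\Big(1-\frac1r\Big),\qquad \Phi(G)=\kappa\, e(G)-\lambda(G)\big(\lambda(G)-d\big).
\]
Thus \eqref{eq:main} says that $\Phi(G)\geqslant0$. For $r=2$ and $m>\binom k2$, the inequality $\lambda(G)\geqslant g_k(m)$ says that $\Phi(G)\leqslant\binom k2$. Given $F\in\cA(r,k,D)$, the symbols $v,H,U_1,\dots,U_r$ are as in the definition of this family.

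\vspace{2mm}
\noindent{\bf Some basic lemmas.} We use the clique removal lemma (see~\cite{KS}): a graph of order $n$ with $o(n^{r+1})$ copies of $K_{r+1}$ can be made $K_{r+1}$-free by deleting $o(n^2)$ edges. We also need the next three known results.

\begin{lem}[\cite{LLZ1}]\label{lem:stab}
For $r\geqslant2$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If $m$ is large, $G\in\cG(m,K_{r+1})$ and $\lambda(G)^2\geqslant(\kappa-\delta)m$, then $G$ differs in at most $\varepsilon m$ edges from a complete $r$-partite graph on a subset of $V(G)$. For $r\geqslant3$ this graph can be taken to be a Tur\'an graph.
\end{lem}

\begin{lem}[\cite{Lee,KS}]\label{lem:dense}
For $r\geqslant2$, $D\geqslant1$ and $\varepsilon>0$ there is $L$ with the following property. Let $H$ be $r$-colourable, and suppose that $H$ is $D$-degenerate if $r=2$, and that $\Delta(H)\leqslant D$ if $r\geqslant3$. Then every graph with $N\geqslant L|H|$ vertices and at least $\varepsilon N^r$ copies of $K_r$ contains $H$.
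\end{lem}

For $r=2$ this is Lee's density theorem~\cite[Theorem 1.2]{Lee}. For $r\geqslant3$, the regularity lemma gives $r$ clusters of linear size that are pairwise regular and dense, and the Key Lemma of~\cite{KS} embeds $H$ in them.

\begin{lem}[Edwards; Khad\v ziivanov and Nikiforov; see \cite{BN}]\label{lem:book}
A graph with $N$ vertices and more than $N^2/4$ edges has an edge lying in at least $N/6$ triangles.
\end{lem}

Embedding the vertices one at a time in a degeneracy order gives the following.

\begin{lem}\label{lem:greedy}
Let a $D$-degenerate graph $H$ be partitioned into independent sets $X_1,\dots,X_p$, and let $W_1,\dots,W_p$ be disjoint subsets of $V(G)$. Suppose that, for each $i$, any set of at most $D$ vertices from $\bigcup\{W_j: H\text{ has an edge between }X_i\text{ and }X_j\}$ has at least $|X_i|$ common neighbours in $W_i$. Then $H$ embeds in $G$ with each $X_i$ mapped into $W_i$.
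\end{lem}

Fix $r$ and $k$. A connected graph $G$ with spectral radius $\lambda$ and unit Perron vector $x$ is a \emph{core} if
\[
\lambda\geqslant k,\qquad \Phi(G)\leqslant\binom k2,\qquad x_ux_w\geqslant\frac1{8\lambda}\quad\text{for all }uw\in E(G).
\]
The first two conditions imply
\begin{equation}\label{eq:core}
\kappa\, e(G)\leqslant\lambda^2-\frac{d\lambda}2 .
\end{equation}
We call $h(G)=\lambda\max_ux_u^2$ the \emph{height} of the core.

\begin{lem}\label{lem:core}
If $G$ has $m\geqslant4k^2$ edges and $\Phi(G)\leqslant\binom k2$, then $G$ contains a core $G'$ with
\[
\lambda(G')\geqslant\frac{\sqrt m}2\qquad\text{and}\qquad\Phi(G')\leqslant\Phi(G)-\frac{m-e(G')}2 .
\]
\end{lem}

\begin{proof}
For a subgraph $J$ of $G$, put $\psi(J)=\lambda(J)(\lambda(J)-d)-\frac12e(J)=(\kappa-\frac12)e(J)-\Phi(J)$. Let $G'$ maximize $\psi$ and have no isolated vertex, and let $\lambda=\lambda(G')$. Since $\kappa\geqslant1$, the inequality $\psi(G')\geqslant\psi(G)$ gives the bound on $\Phi(G')$. It also gives $\lambda^2\geqslant\psi(G)\geqslant m/4\geqslant k^2$.

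Let $x$ be a nonnegative unit eigenvector for $\lambda$ supported on one component of $G'$. Let $uw\in E(G')$ and $\lambda'=\lambda(G'-uw)$. Then $\lambda-2x_ux_w\leqslant\lambda'\leqslant\lambda$, so maximality yields
\[
\tfrac12\leqslant(\lambda-\lambda')(\lambda+\lambda'-d)\leqslant4\lambda x_ux_w .
\]
In particular $x$ is positive, and so $G'$ is connected.
\end{proof}

\section{\normalsize Characterizing the cores}\label{sec3}

In this section $G$ is a core with $n$ vertices, $m$ edges, spectral radius $\lambda$ and unit Perron vector $x$.

\subsection{\normalsize Cores of large height}

\begin{lem}\label{lem:peak}
Let $D\geqslant1$ and $h(G)\geqslant400D$. Then $r=2$, and one of the following holds.
\begin{enumerate}
\item[\rm(a)] $\Phi(G)=\binom k2$. Moreover, $G\cong K_k\vee qK_1$ for some $q$ if $k\geqslant2$, and $G$ is complete bipartite if $k=1$.
\item[\rm(b)] $G$ contains $K_1\vee H$ for every $D$-degenerate bipartite graph $H$ whose classes have at most $k$ and at most $\lambda$ vertices. Moreover, $G$ contains $K_{1,k,t}$ for every $t\leqslant2^{-k}\lambda$.
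\end{enumerate}
\end{lem}

\begin{proof}
Put $K=400D$. Scale $x$ to a vector $y$ whose largest entry is $y_{u^*}=1$. Then $\sum_uy_u^2\leqslant\lambda/K$. Define
\[
A=\{u:y_u\geqslant\tfrac12\},\qquad B=V(G)\setminus A,\qquad s=\lambda-y(B),\qquad \eta=\sum_{u\in A}(1-y_u).
\]
We have $|A|\leqslant4\lambda/K\leqslant\lambda/100$. Each $u\in A$ satisfies $y(N_B(u))\geqslant\lambda/2-|A|\geqslant\lambda/3$, and hence $|N_B(u)|\geqslant K\lambda/9$ by the Cauchy--Schwarz inequality. Summing the eigenvalue equations over $B$ gives
\begin{equation}\label{eq:id1}
m=\lambda(\lambda-s)+e(A)+R,
\end{equation}
where
\[
R=\sum_{u\in A}|N_B(u)|(1-y_u)+\sum_{ww'\in E(B)}(1-y_w-y_{w'})\geqslant\frac{K\lambda\eta}9 .
\]
For $u\in A$, put $a(u)=y(N_A(u))$ and $b(u)=y(B\setminus N(u))$. The eigenvalue equation at $u$ reads
\begin{equation}\label{eq:id2}
\lambda(1-y_u)=s-a(u)+b(u).
\end{equation}
At $u^*$ this gives $s\leqslant a(u^*)\leqslant|A|-1$. So $m\geqslant\lambda(\lambda-s)\geqslant0.99\lambda^2$ by \eqref{eq:id1}. Comparing with \eqref{eq:core}, we obtain $r=2$ and $s\geqslant0$.

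Summing \eqref{eq:id2} over $A$ yields
\begin{equation}\label{eq:eA}
2e(A)\geqslant\sum_{u\in A}a(u)=|A|s-\lambda\eta+\sum_{u\in A}b(u)\geqslant s(s+1)-\lambda\eta .
\end{equation}
Insert this into \eqref{eq:id1} and use $m\leqslant\lambda(\lambda-d)+\frac12d(d+1)$. We get
\begin{equation}\label{eq:sd}
(s-d)\Big(\lambda-\frac{s+k}2\Big)\geqslant R-\frac{\lambda\eta}2\geqslant\frac{K\lambda\eta}{10}.
\end{equation}
The second factor on the left lies in $(0,\lambda]$. Hence $s\geqslant d$ and $\eta\leqslant10(s-d)/K$.

\medskip
{\bf Case 1.} $s=d$. Then $\eta=R=0$, so $y_u=1$ on $A$ and $B$ is independent. All the inequalities leading to \eqref{eq:sd} are equalities. Thus $\Phi(G)=\binom k2$, and \eqref{eq:eA} gives $|A|d=d(d+1)$ and $b(u)=0$ for all $u\in A$. So $A$ is completely joined to $B$, and $G[A]$ is $d$-regular by \eqref{eq:id2}. This is (a).

\medskip
{\bf Case 2.} $s>d$. Let $A'=\{u:y_u\geqslant1-20/K\}$. Then $u^*\in A'\subseteq A$ and $|A\setminus A'|\leqslant K\eta/20\leqslant(s-d)/2$. Choose $u_0\in A'$ with $a(u_0)$ maximal, and put
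\[
J=a(u_0)-d,\qquad S=N_{A'}(u_0),\qquad \sigma=|S|-d .
\]
Since $a(u_0)\geqslant a(u^*)\geqslant s$, we have $s-d\leqslant J\leqslant|A|$. Also $|S|\geqslant a(u_0)-|A\setminus A'|$, so $\sigma\geqslant J/2>0$. By \eqref{eq:id2}, every $u\in A'$ satisfies
\begin{equation}\label{eq:b}
b(u)\leqslant\lambda(1-y_u)+J\leqslant\frac{24\lambda}K .
\end{equation}
Summing the first inequality over $S$ gives
\[
\sum_{w\in B}y_w|S\setminus N(w)|=\sum_{u\in S}b(u)\leqslant\lambda\eta+|A|J\leqslant\frac{14\lambda J}K\leqslant\frac{28\lambda\sigma}K .
\]
So the vertices of $B$ with more than $\sigma/(2D)$ non-neighbours in $S$ have total weight at most $\lambda/4$. Let $W$ consist of the other vertices of $N_B(u_0)$. Then
\[
y(W)\geqslant\lambda-s-b(u_0)-\lambda/4\geqslant2\lambda/3 .
\]

By \eqref{eq:b}, the common neighbourhood in $W$ of at most $D$ vertices of $S$ has weight at least $\lambda/2$, and therefore has at least $\lambda$ vertices. Any at most $D$ vertices of $W$ have at least $|S|-\sigma/2>d$ common neighbours in $S$, hence at least $k$. As $S\cup W\subseteq N(u_0)$, Lemma~\ref{lem:greedy} gives the first assertion of (b).

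Finally, for each $w\in W$, a uniformly random $k$-subset of $S$ lies in $N(w)$ with probability at least $\prod_{i=0}^{d}\big(1-\frac{\sigma/2}{|S|-i}\big)\geqslant2^{-k}$. Since $|W|\geqslant\lambda$, the second assertion follows.
\end{proof}

\subsection{\normalsize Cores of small height}

Consider a partition $V(G)=V_1\cup\dots\cup V_r$. An edge is \emph{inner} if it lies in one part, and \emph{crossing} otherwise. A \emph{missing pair} is a non-adjacent pair of vertices from different parts. Let $M$ be the number of missing pairs, and let $\iota(u)$ and $\mu(u)$ be the numbers of inner edges and of missing pairs at $u$. The \emph{defect} of the partition is
\[
I=M+\sum_{u\in V(G)}|\iota(u)-d| .
\]

\begin{lem}\label{lem:flat}
For all $r\geqslant2$ and $D\geqslant1$ there is $c\in(0,1)$ with the following property. Let $k\geqslant1$ and $F\in\cA(r,k,D)$, and let $G$ be an $F$-free core with $h(G)<400D$ and $|F|\leqslant c\lambda$. Then $V(G)$ has a partition into $r$ parts with $\Phi(G)\geqslant cI$. If $r=2$ and $k\geqslant2$, then both parts have at least $\lambda/2$ vertices.
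\end{lem}

\begin{proof}
If the lemma is false, then there is a sequence of counterexamples $(k,F,G)$ for values $c\to0$. We show that its late members satisfy the conclusion with a fixed positive constant, which is a contradiction. Asymptotic notation refers to this sequence and is uniform over the vertices. Implied constants depend only on $r$ and $D$. The symbol $o(M)$ denotes $M$ times a quantity tending to $0$.

Since $G$ is a core and $h(G)<400D$, we have $x_u^2=\Theta(1/\lambda)$ for every $u$. Hence $n=\Theta(\lambda)$, and every degree is $\Theta(n)$ by the eigenvalue equation. Also $k<|F|=o(n)$.

Choose a partition with the largest possible number $m_c$ of crossing edges. Let $n_i=|V_i|$ and $w_i=\sum_{u\in V_i}x_u^2$, and let $\lambda_c=2\sum x_ux_w$, where the sum is over the crossing edges. As $m_c\geqslant m/2=\Omega(n^2)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
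\lambda_c^2\leqslant2m_c\Big(1-\sum_iw_i^2-2\sum_{uw\text{ missing}}x_u^2x_w^2\Big)\leqslant\kappa m_c-2m_c\sum_i\Big(w_i-\frac1r\Big)^2-c_1M
\end{equation}
for some constant $c_1=c_1(r,D)>0$.

\begin{claim}\label{cl1}
We have $m-m_c=o(n^2)$, $M=o(n^2)$, $w_i=\frac1r+o(1)$, $n_i=\Theta(n)$ and $\max_u\iota(u)=o(n)$. If $r\geqslant3$, then $n_i=n/r+o(n)$.
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{cl1}]
No neighbourhood contains $H=F-v$. By Lemma~\ref{lem:dense}, every neighbourhood therefore contains $o(n^r)$ copies of $K_r$. So $G$ can be made $K_{r+1}$-free by deleting $o(n^2)$ edges, and this lowers the spectral radius by $o(n)$. By \eqref{eq:core} and Lemma~\ref{lem:stab}, $G$ differs in $o(n^2)$ edges from a complete $r$-partite graph, which is balanced if $r\geqslant3$. That graph has $n-o(n)$ vertices, because all degrees of $G$ are $\Theta(n)$. Hence $m-m_c=o(n^2)$, and $m=\kappa n^2/4+o(n^2)$ if $r\geqslant3$.

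Now $\lambda-\lambda_c\leqslant\sqrt{2(m-m_c)}=o(n)$ and $\kappa m_c\leqslant\lambda^2$. So \eqref{eq:CS} gives $M=o(n^2)$ and $w_i=\frac1r+o(1)$, whence $n_i=\Theta(n)$. For $r\geqslant3$ we get $\sum_{i<j}n_in_j=\kappa n^2/4+o(n^2)$, which forces $n_i=n/r+o(n)$.

By the choice of the partition, each vertex $u$ has at least $\iota(u)$ neighbours in every part. So $N(u)$ contains at least $\iota(u)^r-Mn^{r-2}$ copies of $K_r$, and thus $\iota(u)=o(n)$.
\end{proof}

\begin{claim}\label{cl2}
$\sum_u(\iota(u)-d)^+=o(M)$.
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{cl2}]
Let $n_*=\min_in_i$ and $Z=\{u:\mu(u)>n_*/(8D)\}$. Then $|Z|=O(M/n)=o(n)$. By Claim~\ref{cl1}, the vertices of $Z$ contribute $o(M)$ to the sum.

Fix $u\notin Z$, say $u\in V_1$, and put
\[
S=N_{V_1}(u)\setminus Z,\qquad\omega=\frac4{n_*}\sum_{w\in S}\mu(w).
\]
At most $n_*/4$ vertices outside $V_1$ have more than $\omega$ non-neighbours in $S$. For $j\geqslant2$, let $W_j$ be the set of neighbours of $u$ in $V_j\setminus Z$ with at most $\omega$ non-neighbours in $S$. Let $W_1=V_1\setminus(Z\cup S\cup\{u\})$. Then $|W_j|\geqslant n_*/2$ for all $j$. Hence any at most $D$ vertices outside $V_j\cup Z$ have at least $n_*/4\geqslant|F|$ common neighbours in $W_j$. Also, any at most $D$ vertices of $W_2\cup\dots\cup W_r$ have at least $|S|-D\omega$ common neighbours in $S$.

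Suppose that $|S|-D\omega>d$. Then Lemma~\ref{lem:greedy} embeds $H$ with $N_F(v)\cap U_1$ in $S$, the rest of $U_1$ in $W_1$, and $U_j$ in $W_j$ for $j\geqslant2$. Mapping $v$ to $u$ gives a copy of $F$, a contradiction. So $|S|-d\leqslant D\omega$. Adding the neighbours of $u$ in $V_1\cap Z$, we obtain
\[
(\iota(u)-d)^+\leqslant\frac{8D}{n_*}\sum_{w\in N_{V_1}(u)}\mu(w).
\]
The sum of these bounds over all $u\notin Z$ is at most $\frac{8D}{n_*}\sum_w\iota(w)\mu(w)$, which is $o(M)$ by Claim~\ref{cl1}.
\end{proof}

Put $\nu=\lambda-d$ and $\delta_i=\sum_{u\in V_i}(d-\iota(u))^+$. Then $0\leqslant\delta_i\leqslant dn_i$, and $I=\sum_i\delta_i+(1+o(1))M$ by Claim~\ref{cl2}.

\begin{claim}\label{cl3}
$\displaystyle\nu+(1-o(1))\sum_i\frac{\delta_i}{rn_i}\leqslant\lambda_c+o(M/n)$.
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{cl3}]
Let $\xi>0$ tend to $0$ so slowly that $d=o(\xi n)$ and $M=o(\xi n^2)$. Call $u$ \emph{typical} if $\mu(u)\leqslant\xi n$. At most $2M/(\xi n)=o(n)$ vertices are not typical, and they contribute at most $2dM/(\xi n)=o(M)$ to $\sum_i\delta_i$.

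A typical vertex $u\in V_i$ satisfies $\lambda x_u=x(V(G)\setminus V_i)+o(\sqrt n)$, and the main term is $\Theta(\sqrt n)$. So the entries of the typical vertices of $V_i$ agree up to a factor $1+o(1)$. Since $w_i=\frac1r+o(1)$, each of them has $x_u^2=(1+o(1))/(rn_i)$. Using $2x_ux_w\leqslant x_u^2+x_w^2$ on the inner edges, and then Claim~\ref{cl2}, we get
\[
\lambda-\lambda_c\leqslant d+\sum_u(\iota(u)-d)x_u^2\leqslant d-(1-o(1))\sum_i\frac{\delta_i}{rn_i}+o(M/n).\qedhere
\]
\end{proof}

We return to Lemma~\ref{lem:flat}. Let $\rho=\lambda(K_{n_1,\dots,n_r})$. Then $\lambda_c\leqslant\rho\leqslant\kappa n/2$, where the second inequality follows from Theorem~\ref{thm:N} and $\sum_{i<j}n_in_j\leqslant\kappa n^2/4$. Claim~\ref{cl3} gives $d\nu\leqslant d\rho+o(M)$. Squaring Claim~\ref{cl3} and applying \eqref{eq:CS} gives
\[
\nu^2+(2-o(1))\nu\sum_i\frac{\delta_i}{rn_i}\leqslant\kappa m_c-c_1M+o(M).
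\]
Moreover, $2(m-m_c)\geqslant dn-\sum_i\delta_i$. Since $\Phi(G)=\kappa m-\nu^2-d\nu$, these three estimates yield
\begin{equation}\label{eq:Phi}
\Phi(G)\geqslant d\Big(\frac{\kappa n}2-\rho\Big)+\sum_i\beta_i\delta_i+\frac{c_1M}2,\qquad\text{where}\quad\beta_i=\frac{2\nu}{rn_i}-\frac\kappa2-o(1).
\end{equation}
If $d=0$, then every $\delta_i$ vanishes and we are done. If $r\geqslant3$, then $\nu\geqslant2m/n-d=\kappa n/2-o(n)$. Hence $\beta_i\geqslant\kappa/2-o(1)$, and again we are done.

It remains to treat $r=2$ and $d\geqslant1$. We may write $n_1=\theta^2n_2$, where $\theta\leqslant1$ and $\theta=\Omega(1)$. Then $\rho=\theta n_2$. From $\sqrt m\leqslant\lambda\leqslant\rho+o(n)$ and $m=\rho^2+o(n^2)$ we get $\nu=(1+o(1))\rho$. Therefore
\[
\frac n2-\rho=\frac{(1-\theta)^2}2n_2,\qquad\beta_1=\frac1\theta-\frac12+o(1),\qquad\beta_2=\theta-\frac12+o(1).
\]
Suppose that $\theta<2/3$. The right side of \eqref{eq:Phi} is linear in $\delta_2\in[0,dn_2]$, so
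\[
\Phi(G)\geqslant\frac{dn_2}2\Big(\min\{(1-\theta)^2,\theta^2\}-o(1)\Big)=\Omega(dn).
\]
This contradicts $\Phi(G)\leqslant dk/2$. Hence $\theta\geqslant2/3$. It follows that $\beta_1,\beta_2\geqslant1/7$ and $n_2\geqslant n_1=\theta\rho\geqslant\lambda/2$, and \eqref{eq:Phi} completes the proof.
\end{proof}

For almost-bipartite graphs, cores of small height can also be excluded by the classical Tur\'an problem.

\begin{lem}\label{lem:sample}
Let $r=2$, $k\geqslant2$ and $K\geqslant1$. If $F$ is almost bipartite and $G$ is an $F$-free core with $h(G)<K$, then $\lambda<\max\{2K,4K^2/d\}\,n_0(F)$.
\end{lem}

\begin{proof}
Suppose not, and write $n_0=n_0(F)$. Let $N=\lfloor\lambda/K\rfloor$. Then $N\geqslant\lambda/(2K)\geqslant n_0$ and $N^2d/\lambda\geqslant n_0$. The numbers $p_u=Nx_u^2$ lie in $[0,1]$ and have sum $N$. Let $\mathbf A$ be the adjacency matrix of $G$. The Cauchy--Schwarz inequality and \eqref{eq:core} give
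\[
p^T\mathbf Ap\geqslant\frac{N^2\lambda^2}{2m}\geqslant\frac{N^2}2\Big(1+\frac d{2\lambda}\Big)\geqslant\frac{N^2}2+\frac{n_0}4 .
\]

We round $p$ by the usual symmetrization. If two non-adjacent vertices have fractional entries, then $p^T\mathbf Ap$ changes linearly when weight is moved from one to the other. So one of the two entries can be made $0$ or $1$ without decreasing $p^T\mathbf Ap$. After repeating this, the fractional entries lie on a clique $Q$. Since $G$ is $F$-free, $|Q|<|F|\leqslant n_0$.

A vector in $[0,1]^{V(G)}$ with integer sum $N$ is the mean of the indicator vector of a random $N$-set $U$. Here $U\setminus Q$ is deterministic, and $|U\cap Q|$ always equals $\ell=p(Q)$. Thus
\[
\mathbb E\,[2e(U)]=p^T\mathbf Ap-\Big(\ell^2-\sum_{u\in Q}p_u^2\Big)+\ell(\ell-1)=p^T\mathbf Ap-\sum_{u\in Q}p_u(1-p_u)>\frac{N^2}2 .
\]
So some $N$-set spans more than $N^2/4$ edges, and hence contains $F$, a contradiction.
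\end{proof}

\section{\normalsize Proofs of the main results}\label{sec4}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $c$ be given by Lemma~\ref{lem:flat}, and take $C=4/c^2$. Suppose that $G\in\cG(m,F)$ and $\Phi(G)\leqslant0$. Lemma~\ref{lem:core} gives an $F$-free core $G'$ with $|F|\leqslant c\lambda(G')$ and
\begin{equation}\label{eq:back}
\Phi(G')\leqslant\Phi(G)-\frac{m-e(G')}2 .
\end{equation}
If $h(G')\geqslant400D$, then Lemma~\ref{lem:peak}(a) holds for $G'$, because (b) would give a copy of $F$. Otherwise Lemma~\ref{lem:flat} applies. In both cases $\Phi(G')\geqslant0$. By \eqref{eq:back}, $\Phi(G)=0$ and $G=G'$. This proves \eqref{eq:main}.

We now identify $G$. In the first case $r=2$ and $\binom k2=0$, so $k=1$ and $G$ is complete bipartite. In the second case $I=0$, so $G$ is a join of $d$-regular graphs, of orders $n_1,\dots,n_r$ say. Put $n=\sum_in_i$ and $\rho=\lambda(K_{n_1,\dots,n_r})$. Every such join has spectral radius $\rho+d$, and therefore
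\[
\Phi(G)=\Big(\kappa\sum_{i<j}n_in_j-\rho^2\Big)+d\Big(\frac{\kappa n}2-\rho\Big).
\]
By Theorem~\ref{thm:N} both brackets are nonnegative. The first vanishes exactly when $r=2$ or all $n_i$ are equal, and the second exactly when all $n_i$ are equal. This gives both directions of the equality statement.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:multi}]
By Theorem~\ref{thm:main}, it suffices to show that a join of $r$ triangle-free graphs of maximum degree at most $k-1$ contains no $K_{1,k,\dots,k}$ with $r$ classes of size $k$. This is clear for $r=1$. Suppose there is a copy for some $r\geqslant2$. The part containing its singleton class meets at most one other class, and does so in at most $k-1$ vertices. So the other $r-1$ parts contain $K_{1,k,\dots,k}$ with $r-1$ classes of size $k$, which is impossible by induction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:split}]
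Let $r=2$, and suppose that $G\in\cG(m,F)$ and $\Phi(G)\leqslant\binom k2$. Let $G'$ be the core from Lemma~\ref{lem:core}. If $h(G')\geqslant400D$, then Lemma~\ref{lem:peak}(a) holds for $G'$, and \eqref{eq:back} gives $G=G'\cong K_k\vee qK_1$, as required. Otherwise Lemma~\ref{lem:flat} gives a partition $V(G')=V_1\cup V_2$ with
\begin{equation}\label{eq:near}
|V_1|,|V_2|\geqslant\frac{\sqrt m}4,\qquad I\leqslant\frac{k^2}c .
\end{equation}
We reach a contradiction by finding $F$ in $G'$.

\medskip
{\bf Case (iv).} Here $F$ and $k$ are fixed. Let $Z$ be the set of vertices with $\mu(u)>0$ or $\iota(u)\neq d$. By \eqref{eq:near}, $|Z|$ and all inner degrees are bounded independently of $m$. We embed one forest in $V_1$ and the other in $V_2$, one component at a time. When $m$ is large, $G'[V_i]$ has a vertex at distance more than $k$ from $Z$ and from the vertices already used. All vertices within distance $k$ of it have inner degree $k-1$, so any tree with at most $k$ vertices can be grown from it greedily. The image avoids $Z$, and therefore all its crossing pairs are edges. This gives a copy of $F$.

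\medskip
For the other cases, put $\gamma=1/(200D^2)$, and call a vertex $u$ \emph{good} if $\mu(u)\leqslant\gamma k/(4D)$. Implied constants now depend only on $D$. By \eqref{eq:near}, only $O(k)$ vertices are not good. For any set $Z$ of $O(k)$ vertices,
\[
2e(V_i\setminus Z)\geqslant d|V_i|-2d|Z|-3I=d|V_i|-O(k^2).
\]
Since $|V_i|\geqslant\sqrt C\,|F|/4$, for large $C$ it follows that
\begin{equation}\label{eq:avg}
G'[V_i\setminus Z]\ \text{ has average degree at least }\ d-\gamma k/4 .
\end{equation}

{\bf Case (i).} Split $V(F)$ into two sets, the second independent and the first spanning at most one edge. By \eqref{eq:avg}, $V_1$ contains an edge with good ends. Map the exceptional edge of $F$, if there is one, onto it. Embed the remaining vertices onto good vertices of the corresponding parts, first $v$ and then the rest in a degeneracy order of $H$. Each vertex has at most $D+3$ earlier neighbours, so it has at least $|V_i|-O(k)-|F|>0$ possible images. This gives a copy of $F$.

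\medskip
{\bf Cases (ii) and (iii).} First, $F$ satisfies (iv). In case (ii), take one set to be $\{v,z\}$, where $z$ is a vertex of $H$ whose deletion leaves components of order at most $k$. In case (iii), take one set to be $U_2\cup\{z\}$ for any $z\in U_1$. For each $k$ there are only finitely many graphs $F$ in these two cases. So, by enlarging $C$, we may assume that $k$ is large in terms of $D$.

We choose $X\subseteq U_1$ and an ordering of $V(H)$ such that
\begin{itemize}
\item $|U_1\setminus X|\leqslant(1-\gamma)k$, and at most $k/40$ edges of $H$ meet $X$;
\item every vertex has at most $D$ earlier neighbours, and at most one of them is joined to it by an edge meeting $X$.
\end{itemize}
If $|U_1|\leqslant k/2$, take $X=\emptyset$ and a degeneracy order. Suppose that $|U_1|>k/2$. In case (ii), the average degree in $H$ of the vertices of $U_1$ is less than $4$. Let $X$ consist of $\lfloor k/160\rfloor$ of them with the smallest degrees, and use a breadth-first order. In case (iii), choose greedily a set $X$ of $\lfloor k/(40D^2)\rfloor$ vertices of $U_1$ with pairwise disjoint neighbourhoods in $H$, and place $X$ first.

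By \eqref{eq:avg}, some good vertex $u_0\in V_1$ has a set $S$ of at least $(1-\gamma/2)k$ good neighbours in $V_1$. Let $B$ be the set of good neighbours of $u_0$ in $V_2$. Then $|V_2\setminus B|=O(k)$, so $e(B)\geqslant0.4k|B|$ by \eqref{eq:avg}. By averaging, some $B_1\subseteq B$ of size $\lceil|B|/2\rceil$ has $e(B_1)\geqslant e(B)/5\geqslant k|B_1|/8$. So $B_1$ contains a nonempty set $W$ inducing a graph of minimum degree at least $k/8$.

Map $v$ to $u_0$, and embed $H$ in the chosen order. Send $U_1\setminus X$ into $S$, the at most $k/20$ ends of edges meeting $X$ into $W$, and the rest of $U_2$ into $B\setminus B_1$. The edges of $H$ meeting $X$ must go to edges inside $W$, and all its other edges must go to crossing edges. At each step the earlier crossing neighbours exclude at most $\gamma k/4$ images, and there is at most one earlier neighbour in the same part. The numbers of available images in the three target sets are thus at least
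\[
\Big(1-\frac\gamma2\Big)k-\frac{\gamma k}4-(1-\gamma)k,\qquad\frac k8-\frac{\gamma k}4-\frac k{20},\qquad\Big\lfloor\frac{|B|}2\Big\rfloor-\frac{\gamma k}4-|F| .
\]
All three are positive. Since $S\cup B\subseteq N(u_0)$, we obtain a copy of $F$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:trees}]
A tree of order $2k+3$ has a colour class of size at most $k+1$. Taking $v$ in this class shows that the tree lies in $\cA(2,k,1)$. A tree $T$ of order $2k+1$ has a colour class of size at most $k$, so $K_1\vee T\in\cA(2,k,1)$. Apply Theorem~\ref{thm:split}(i) and (ii) with $D=1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:threshold}]
(i) Since $|U_1|\leqslant k$, the graph $H$ is $k$-degenerate, and we may assume that $D\leqslant k\leqslant2d$. Let $m\geqslant10^{13}D^2n_0(F)^2$, and let $G\in\cG(m,F)$ satisfy $\Phi(G)\leqslant\binom k2$. The core $G'$ from Lemma~\ref{lem:core} has $\lambda(G')\geqslant1.5\cdot10^6Dn_0(F)$. For $K=400D$ we have $\max\{2K,4K^2/d\}\leqslant1.28\cdot10^6D$, so $h(G')\geqslant400D$ by Lemma~\ref{lem:sample}. Now Lemma~\ref{lem:peak} and \eqref{eq:back} give $G=G'\cong K_k\vee qK_1$.

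\medskip
(ii) As $m_0(k,K_{k+1,t})\leqslant m_0(k,K^+_{k+1,t})$, we need an upper bound for $K^+_{k+1,t}$ and a lower bound for $K_{k+1,t}$.

\begin{claim}\label{cl4}
$n_0(K^+_{k+1,t})\leqslant17\cdot2^kt$.
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{cl4}]
Take a graph with $n\geqslant17\cdot2^kt$ vertices and more than $n^2/4$ edges. Choose a subgraph, with $N$ vertices and $pN^2/2$ edges, for which $Np^k$ is maximal. Then $Np^k>2^{-k}n\geqslant17t$, so $p>1/2$ and $N\geqslant17k^2$. Let $\delta$ be its minimum degree. Deleting a vertex of degree $\delta$ does not increase $Np^k$, so
\[
1-\frac{2\delta}{pN^2}\leqslant\Big(1-\frac1N\Big)^{2-1/k}\leqslant1-\frac{2-1/k}N+\frac1{N^2}.
\]
Hence $\delta\geqslant pN(1-\frac1{2k})-\frac12\geqslant pN(1-\frac1k)+k$.

By Lemma~\ref{lem:book}, the ends of some edge have at least $N/6$ common neighbours. Choose $k-1$ further distinct vertices uniformly at random. Each of those common neighbours is adjacent to all of them with probability at least $((\delta-k)/N)^{k-1}\geqslant p^k/\mathrm e$. Since $Np^k/(6\mathrm e)\geqslant t$, some choice gives a copy of $K^+_{k+1,t}$.
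\end{proof}

Let $m\geqslant10^{15}4^kt^2$, and let $G\in\cG(m,K^+_{k+1,t})$ satisfy $\Phi(G)\leqslant\binom k2$. Its core $G'$ has $\lambda(G')\geqslant1.5\cdot10^7\cdot2^kt$. Claim~\ref{cl4} and Lemma~\ref{lem:sample} give $h(G')\geqslant400$. Apply Lemma~\ref{lem:peak} with $D=1$. Alternative (b) is impossible, because $K^+_{k+1,t}\subseteq K_{1,k,t}$. So $G=G'\cong K_k\vee qK_1$ as before, which proves the upper bound.

For the lower bound we use a random graph, as in~\cite{LLZ1,LLZ2}. Let $n=\lfloor2^kt/500\rfloor$ and $p=\frac{k+2}{2k+2}$. We may assume that $n\geqslant4(k+1)^2$, since this excludes only finitely many pairs $(k,t)$. We have $p^{k+1}\leqslant\mathrm e\,2^{-k-1}$, and $t\geqslant k^2$ gives $n^{k+1}\leqslant2^{k(k+1)}t^{k+1}\leqslant(4\mathrm e^2)^t$. So the expected number of copies of $K_{k+1,t}$ in the random graph $G(n,p)$ is at most
\[
n^{k+1}\Big(\frac{\mathrm e\,np^{k+1}}t\Big)^t\leqslant\Big(\frac{4\mathrm e^4}{1000}\Big)^t<\frac12 .
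\]
With probability at least $1/2$, the size of $G(n,p)$ is at least $p\binom n2-1\geqslant n^2/4+kn$. Hence some $K_{k+1,t}$-free graph of order $n$ has $m\geqslant n^2/4+kn$ edges. Its spectral radius satisfies $\lambda\geqslant2m/n\geqslant n/2+2k$, and so $\lambda(\lambda-d)>m$. After deleting isolated vertices, it violates the $k$-split bound. Thus $m_0(k,K_{k+1,t})>n^2/4$.
\end{proof}

\section{\normalsize Concluding remarks}

Theorem~\ref{thm:main} places colour-critical graphs, fans and wheels under one inequality. For $r=2$ the proof shows that there are only two competitors: the split graph, and graphs within $O(k^2)$ edges of a complete bipartite graph with nearly $(k-1)$-regular graphs inside both classes. This explains why $W_5$ behaves differently from the other odd wheels in~\cite{FZZ}. It is the case $k=2$ of the family $K_{1,k,k}$, for which the second competitor wins.

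The results have some limits. The constants in Theorems~\ref{thm:main} and~\ref{thm:split} depend on the removal lemma, and we have not estimated them. The bounds are attained only when a graph from the equality statement has size $m$ and is $F$-free; we do not determine the extremal graphs in the other cases. For $r\geqslant3$, the bound on $\Delta(F-v)$ is needed only for Lemma~\ref{lem:dense}, and the rest of the proof uses degeneracy alone.

Finally, the proof of Theorem~\ref{thm:threshold}(ii) shows that the factor $D^2$ in part (i) is not needed for $K^+_{k+1,t}$ with $t\geqslant k^2$. This suggests the following question.

\begin{pb}
Is there an absolute constant $C$ such that $m_0(k,F)\leqslant Cn_0(F)^2$ for all $k\geqslant2$, $D\geqslant1$ and every almost-bipartite $F\in\cA(2,k,D)$?
\end{pb}

\begin{thebibliography}{99}
\small
\bibitem{BN} B. Bollob\'as, V. Nikiforov, Books in graphs, European J. Combin. 26 (2005) 259--270.
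\bibitem{BH} R.A. Brualdi, A.J. Hoffman, On the spectral radius of $(0,1)$-matrices, Linear Algebra Appl. 65 (1985) 133--146.
\bibitem{FZZ} L. Fang, M. Zhai, Y. Zhang, The Brualdi--Hoffman--Tur\'an problem for odd wheels: Resolving a conjecture of Yu, Li and Peng, arXiv:2608.16127.
\bibitem{KS} J. Koml\'os, M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in: Combinatorics, Paul Erd\H os is Eighty, Vol. 2, J\'anos Bolyai Math. Soc., Budapest, 1996, 295--352.
\bibitem{Lee} C. Lee, Ramsey numbers of degenerate graphs, Ann. of Math. 185 (2017) 791--829.
\bibitem{LZZ} S. Li, S. Zhao, L. Zou, Spectral extrema of graphs with fixed size: forbidden a fan graph, friendship graph or theta graph, arXiv preprint, 2024.
\bibitem{LZS} X. Li, M. Zhai, J. Shu, A Brualdi--Hoffman--Tur\'an problem on cycles, European J. Combin. 120 (2024) 103966.
\bibitem{LLZ0} Y. Li, H. Liu, S. Zhang, More on Nosal's spectral theorem: Books and $4$-cycles, arXiv preprint, 2025.
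\bibitem{LLZ1} Y. Li, H. Liu, S. Zhang, An edge-spectral Erd\H os--Stone--Simonovits theorem and its stability, arXiv:2508.15271.
\bibitem{LLZ2} Y. Li, H. Liu, S. Zhang, Edge-spectral Tur\'an theorems for color-critical graphs with applications, SIAM J. Discrete Math., to appear, arXiv:2511.15431.
\bibitem{N02} V. Nikiforov, Some inequalities for the largest eigenvalue of a graph, Combin. Probab. Comput. 11 (2002) 179--189.
\bibitem{N09} V. Nikiforov, More spectral bounds on the clique and independence numbers, J. Combin. Theory Ser. B 99 (2009) 819--826.
\bibitem{Row} P. Rowlinson, On the maximal index of graphs with a prescribed number of edges, Linear Algebra Appl. 110 (1988) 43--53.
\bibitem{Sim} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in: Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, New York, 1968.
\bibitem{ZLS} M. Zhai, H. Lin, J. Shu, Spectral extrema of graphs with fixed size: Cycles and complete bipartite graphs, European J. Combin. 95 (2021) 103322.
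\bibitem{ZZ} Y. Zhang, M. Zhai, A spectral version of Simonovits' generalized color-critical theorem, arXiv:2612.43288.
\end{thebibliography}

\end{document}
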